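\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dv}{\,\|\,}

\title{The price of confidence in robust estimation:\\ a square-root law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
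\maketitle

\begin{abstract}
Suppose that a parameter $\theta(P)$ with values in a metric space can be estimated from $m$ observations with probability $3/4$. A median over disjoint blocks raises this probability to $1-e^{-s}$, and multiplies the sample size by $s$. We prove that in every model a factor $\sqrt s$ is enough, up to a power of $\log s$ and an additive term forced by two-point testing. The initial estimator need not resist heavy tails or outliers. It only has to remain accurate when $P$ is reweighted by a bounded density close to $1$, and a condition of this type is necessary. The resulting estimator also tolerates $s$ adversarial outliers. The exponent $1/2$ cannot be lowered, even for distributions with finite covariance. If the initial estimator tolerates Kullback--Leibler perturbations, then a median over about $s$ overlapping subsamples attains the factor $\sqrt s$ with no logarithm, together with the optimal large deviation exponent. This follows from a Sanov-type inequality for U-statistics of arbitrary order.

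\medskip\noindent\textbf{Keywords:} robust estimation, median of means, minimax quantiles, U-statistics, efficiency.
\end{abstract}

\section{Introduction.}

Let $X_1,\ldots,X_N$ be independent observations from an unknown law $P$ on a standard Borel space $\X$, and let $\theta(P)$ be a parameter in a separable metric space $(\Theta,\rho)$. The statistician receives an \emph{$O$-corruption} of the sample, that is, a vector $Z$ that differs from $(X_1,\ldots,X_N)$ in at most $O$ coordinates. The changes may depend on the whole sample. For a model $\cP$, let $R_N(\cP;s,O)$ be the infimum of all $r$ for which some estimator has the following property: for every $P\in\cP$, with probability at least $1-e^{-s}$,
\[
\rho\big(\wh\theta(Z),\theta(P)\big)\le r\quad\text{for all $O$-corruptions $Z$.}
\]
Write $R_N(\cP):=R_N(\cP;\log 4,0)$ for the error at constant confidence on clean data, and put $t:=s+O$.

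For the mean of a real random variable, Minsker and Ndaoud \cite{MN} showed that sub-Gaussian deviations, resistance to outliers and asymptotic efficiency can be achieved together. Like the median of means, their estimator combines disjoint blocks of data, and the number of blocks is at least of order $t$. Splitting into blocks is also the standard device for a general parameter \cite{NY,HS,Min15}. It gives, for an absolute constant $C$,
\begin{equation}\label{eq:blocks}
R_N(\cP;s,O)\le 3R_{\lfloor N/(Ct)\rfloor}(\cP).
\end{equation}
This bound is often far from the truth. For the mean of a random vector with covariance $\Sigma$ it yields $\sqrt{t\operatorname{tr}\Sigma/N}$, while Lugosi and Mendelson \cite{LM19,LM21} attain
\[
\sqrt{\operatorname{tr}\Sigma/N}+\sqrt{\|\Sigma\|\,t/N}
\]
up to a constant. The first term is the error at constant confidence, and the second is the distance between two means that cannot be told apart. Improvements on \eqref{eq:blocks} have since been found for many problems, each by an argument that uses the structure of the problem. It is natural to ask how much improvement is possible for \emph{every} parameter.

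We answer this question up to logarithmic factors. Let $\cP^+$ consist of the laws that have density at most $2$ with respect to a member of $\cP$. For a class defined by moment bounds, passing to $\cP^+$ only doubles the bounds. Let $\omega$ be the two-point modulus of $\theta$, defined in \eqref{eq:modulus}. Our main result implies that
\begin{equation}\label{eq:law}
R_N(\cP;s,O)\le 3R_m(\cP^+)+3\,\omega\Big(\frac{Ct}{N}\Big),\qquad m=\Big\lfloor\frac{N}{C\sqrt t\,\log^5t}\Big\rfloor .
\end{equation}
To our knowledge, this is the first bound that improves the factor $\log(1/\delta)$ of the median trick, at confidence $1-\delta$, for an arbitrary non-robust estimator. Specifically:
\begin{itemize}
\item[\textbf{(a)}] inequality \eqref{eq:law} needs no linearity, smoothness or entropy condition, and it is attained by an explicit transformation of the given estimator;
\item[\textbf{(b)}] the exponent $1/2$ of $t$ cannot be lowered, and a term of the form $\omega(cs/N)$ is unavoidable in every model;
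\item[\textbf{(c)}] under a stronger hypothesis on the given estimator, the logarithm disappears, the large deviation exponent is optimal, and about $s$ evaluations of the estimator suffice.
\end{itemize}

Section \ref{sec:construction} describes the estimator. Section \ref{sec:main} states the results and relates them to earlier work. Section \ref{sec:adapt} treats adaptation and asymptotic efficiency, and Section \ref{sec:proofs} contains the proofs. Throughout, $C$ denotes an absolute constant whose value may change. We have not tried to make it small.

\section{Construction of the estimator.}\label{sec:construction}

We are given a measurable map $T:\X^m\to\Theta$, called the base estimator. We will evaluate it on overlapping subsamples.

The following heuristic explains the square root. Conditioning the sample on an event of probability $e^{-s}$ has two effects on a random subsample of size $m$. It creates dependence, of total size about $m^2s/N^2$ in relative entropy, which is negligible once $N\gg m\sqrt s$. It also changes the law of each point by about $s/N$ in relative entropy. This second effect may put points that are very unlikely under $P$ into almost every subsample, and $T$ has no protection against them. Such points have to be erased, but which points they are depends on $P$. We therefore let each candidate value of the parameter erase the points that it objects to. Erasures chosen by looking at the data can make further points atypical, so this is repeated with decreasing budgets.

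Assume that $t\ge2$. Let $b=\lceil C_0\log t\rceil$, and let $J$ be the least positive integer with $b^J\ge\sqrt t$. Define
\[
L_j=b^{J+1-j}\Big\lfloor \frac N{8b^{J+1}}\Big\rfloor,\qquad \gamma_j=\frac1{100(j+1)^2},\qquad \Lambda=10^9t,
\]
\[
e_0=t,\qquad e_j=\Lambda b^{-j}\ \ (j\ge1),\qquad B_j=16\gamma_j^{-3}e_j .
\]
The absolute constant $C_0$ is taken so large that $b\ge\max(J,10)$ and $\sum_{j\ge1}\gamma_j^{-4}b^{-j}\le1/4$. The assumptions of Theorem \ref{thm:main} will ensure that $N\ge8b^{J+1}$. Then
\begin{equation}\label{eq:L}
\frac N{16b^j}\le L_j\le\frac N{8b^j}\quad(0\le j\le J+1),\qquad \sum_jL_j\le \frac N4 .
\end{equation}

Given $h:\X^m\to[0,1]$, consider the following game of perfect information between a \emph{defender} and a \emph{challenger}. A position is a list of entries from $\X\cup\{*\}$, and the initial position is the data vector $z$. To \emph{erase} an entry is to replace it by $*$. In \emph{removal $j$}, an integer $k_j$ is drawn uniformly from $\{0,\ldots,L_j-1\}$, and $k_j$ entries chosen uniformly at random, erased or not, are taken out of the list. The game begins with removal $0$. Then, for $j=0,\ldots,J-1$:
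\begin{enumerate}
\item the defender erases at most $B_j$ entries;
\item the challenger erases at most $B_j$ entries;
\item each entry $i$ receives two independent $\Ber(1-\gamma_j)$ coins $\xi_i,\xi_i'$, and is erased unless $\xi_i=\xi_i'=1$;
\item removal $j+1$ takes place.
\end{enumerate}
The payoff is the average of $h$ over all ordered $m$-tuples of distinct unerased entries of the final list, or $1$ if there is no such tuple. The defender minimizes the expected payoff and the challenger maximizes it. The value $\val_h(z)$ is computed by backward induction, using finitely many minima, maxima and averages. In particular it is measurable, and both players have measurable optimal strategies.

For $\theta\in\Theta$ and $r\ge0$, put $h_{\theta,r}=\I\{\rho(T,\theta)>r\}$ and
\[
\rad_z(\theta)=\inf\big\{r\ge0:\ \val_{h_{\theta,r}}(z)<1/2\big\},\qquad \inf\emptyset=\infty .
\]
Among the finitely many values that $T$ takes on $m$-tuples of distinct entries of $z$, let $\wh\theta(z)$ be the first that minimizes $\rad_z$. This estimator depends only on $T$ and $t$. Its analysis rests on a deterministic fact.

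\begin{lemma}\label{lem:game}
If $\val_{h_{\theta,r}}(z)<1/2$, then $\rho(\wh\theta(z),\theta)\le3r$.
\end{lemma}

\section{Main results.}\label{sec:main}

\subsection{Preliminaries.}

For $\eps>0$, let
\[
\cN(P,\eps)=\Big\{Q\ll P:\ \frac{dQ}{dP}\le2,\ \ \int\Big(\frac{dQ}{dP}-1\Big)^2dP\le\eps\Big\}.
\]
These laws contain no outliers, and their tails are no heavier than those of $P$, up to a factor $2$. Any estimator with exponential deviation bounds must tolerate them. Indeed, let $s\ge6$, let $F$ be an event with $P^N(F)\le e^{-s}$, and let $Q\in\cN(P,s/(2N))$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:necessary}
Q^N(F)\le\Big(e^{-s}\big(1+\tfrac s{2N}\big)^N\Big)^{1/2}\le e^{-s/4}\le\frac14 .
\end{equation}
If $\theta$ is defined on $\cP^+$, its modulus is
\begin{equation}\label{eq:modulus}
\omega(\eps)=\sup\big\{\rho(\theta(Q),\theta(P)):\ P\in\cP,\ Q\in\cN(P,\eps)\big\}.
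\end{equation}

\subsection{Non-asymptotic deviation inequalities.}

Our main theorem is a converse to \eqref{eq:necessary}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $s\ge2$, $O\ge0$ and $t=s+O$, and assume that
\begin{equation}\label{eq:size}
N\ge Ct,\qquad N\ge Cm\sqrt t\,\log^5t .
\end{equation}
Let $P$, $\theta\in\Theta$ and $r\ge0$ satisfy
\begin{equation}\label{eq:stable}
Q^m\big(\rho(T,\theta)>r\big)\le\frac14\qquad\text{for all }Q\in\cN(P,Ct/N).
\end{equation}
Then, on an event of $P^N$-probability at least $1-e^{-s}$, every $O$-corruption $Z$ of the sample satisfies $\rho(\wh\theta(Z),\theta)\le3r$.
\end{theorem}

The estimator does not use $r$, so it attains the best $r$ for each individual $P$. The base estimator may be a sample mean, a least squares estimator or an unbounded U-statistic, which a single bad observation can ruin.

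\begin{corollary}\label{cor:minimax}
Let $\cP$ be any model and $\theta:\cP^+\to\Theta$ any parameter. If $s\ge2$ and $N\ge Ct$, then \eqref{eq:law} holds. In the other direction,
\[
R_N(\cP^+;s,0)\ge\max\Big\{R_N(\cP^+),\ \frac12\,\omega\Big(\frac s{4N}\Big)\Big\}.
\]
\end{corollary}

For example, let $\cP$ consist of all laws on $\X$, so that $\cP^+=\cP$. Suppose that $n$ observations give accuracy $r$ with probability $3/4$, and that $\omega(\eps)\le r$ for some $\eps\le1$. Then accuracy $6r$ with probability $1-e^{-s}$ is reached with
\[
C\big(n\sqrt s\,\log^5s+s/\eps\big)
\]
observations, in place of $Cns$. This covers every property of a distribution, with no work specific to the property.

The theorem also applies to means when there is no linear structure. Let $\X=\Theta$ be a separable Hadamard space, that is, a complete metric space of nonpositive curvature. Let $\theta$ be the barycenter of $P$, and put
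\[
\sigma^2=\E\rho^2(X,\theta),\qquad
\sigma_*^2=\sup_{y\ne\theta}\frac{\operatorname{Var}\big(\rho^2(X,y)-\rho^2(X,\theta)\big)}{4\rho^2(y,\theta)}\le\sigma^2 .
\]
In a Hilbert space, $\sigma^2=\operatorname{tr}\Sigma$ and $\sigma_*^2=\|\Sigma\|$.

\begin{corollary}\label{cor:hadamard}
If $s\ge2$ and $N\ge Ct$, there is an estimator, depending only on $t$, such that whenever $\sigma<\infty$, with probability at least $1-e^{-s}$ and for all $O$-corruptions,
\[
\rho(\wh\theta,\theta)\le \frac C{\sqrt N}\Big(\sigma\,t^{1/4}\log^{5/2}t+\sigma_*\sqrt t\Big).
\]
\end{corollary}

\subsection{Optimality of the square root.}

The additive form of the Lugosi--Mendelson bound does not extend to general parameters. The obstruction already appears for the length of the mean.

\begin{theorem}\label{thm:lower}
Let $\cP_d$ be the class of laws on $\mathbb R^d$ with covariance at most $I_d$, and let $\theta(P)=\|\E X\|$. Then $\omega(\eps)\le\sqrt\eps$, and $R_m(\cP_d^+)\le Cd^{1/4}/\sqrt m$ for $m\ge2$. If $s\ge2$ and $t\le d\le N$, then
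\[
R_N(\cP_d;s,O)\ge\frac{(dt)^{1/4}}{5\sqrt N}.
\]
\end{theorem}

Take $d=t^2$. If \eqref{eq:law} held with $m=\lfloor N/(Ct^\alpha)\rfloor$ for some $0\le\alpha<1/2$, it would give an error of order $t^{(1+\alpha)/2}/\sqrt N$. For large $t$ this contradicts the lower bound $t^{3/4}/(5\sqrt N)$. The argument applies in particular when $O=0$.

\subsection{Efficiency of the median over subsamples.}

If the base estimator tolerates all perturbations of small relative entropy, no erasures are needed. For $h:\X^m\to[0,1]$, let $U_N$ be the average of $h$ over all ordered $m$-tuples of distinct observations, and put
\[
\mathcal I(a)=\inf\Big\{\KL(Q\dv P):\ \int h\,dQ^m\ge a\Big\}.
\]

\begin{theorem}\label{thm:sanov}
For every $P$, every measurable $h:\X^m\to[0,1]$, all $a,\eta\in(0,1)$ and all $N\ge32m/\eta^3$,
\[
\Pr(U_N\ge a)\le\exp\Big(-\min\Big\{(1-\eta)N\,\mathcal I(a-\eta),\ \frac{\eta^3N^2}{64m^2}\Big\}\Big).
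\]
\end{theorem}

Define the median of finitely many points of $\Theta$ as one of these points that is the center of a smallest ball containing more than half of them \cite{NY,HS}.

\begin{corollary}\label{cor:fast}
Suppose that $Q^m(\rho(T,\theta)>r)\le1/4$ whenever $\KL(Q\dv P)\le\eps$. Let $0<\eta\le1/10$ and
\[
s\le(1-\eta)N\eps,\qquad N\ge\max\big\{32m\eta^{-3},\ 8m\eta^{-3/2}\sqrt s\big\}.
\]
Evaluate $T$ on $\lceil50s\rceil$ independent, uniformly chosen $m$-tuples of distinct observations from a clean sample. With probability at least $1-2e^{-s}$, the median of the results is within $3r$ of $\theta$. If $\Theta=\mathbb R$, the usual median is within $r$.
\end{corollary}

\begin{remark}
Both terms in Theorem \ref{thm:sanov} are needed. If $\KL(Q\dv P)<\eps$, the law of large numbers for the log-likelihood ratio shows that events of $P^N$-probability at most $e^{-N\eps}$ have $Q^N$-probability tending to $0$. Thus an estimator with exponent $\eps$ must asymptotically tolerate each such $Q$. For real parameters, Corollary \ref{cor:fast} shows conversely that tolerance at one sample size gives exponent $(1-\eta)\eps$, so there is no loss of efficiency in the sense of Bahadur.

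For the second term, let $4$ divide $m$, let $P$ be uniform on $m^2/8$ points, and let $h$ indicate that its arguments are distinct. The uniform law maximizes $\int h\,dQ^m$ over $Q\ll P$, so $\mathcal I(a)=\infty$ for $a>e^{-3}$. Yet $\Pr(U_N=1)\ge e^{-8N^2/m^2}$ for $m\le N\le m^2/16$.
\end{remark}

\subsection{Comparison with existing techniques.}

Square roots of $\log(1/\delta)$ have appeared in particular problems, such as identity testing \cite{DGPP} and polynomial-time covariance estimation \cite{CHKRT}. Theorem \ref{thm:main} shows that this dependence is essentially the worst possible. Lower bounds for minimax quantiles are developed in \cite{MVS}. The role of moduli of continuity goes back to Donoho and Liu \cite{DL}, and condition \eqref{eq:stable} is a finite-sample relative of resilience \cite{SCV,ZJS}. For barycenters, the geometric median of means has error of order $\sigma\sqrt{s/N}$ \cite{YP}. The bounds of \cite{BLOR} separate a global from a local variance, with a global term of a different form.

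Two general reductions are close to ours. Cherapanamjeri and Lee \cite{CL} obtain high confidence from an estimator that already resists adversarial outliers. Blanc and Valiant \cite{BV} start from an algorithm that resists an oblivious adversary and subsample it to resist the corresponding adaptive one. At a constant corruption rate they use order $m^4\log^2|\X|$ observations for strong contamination. They also give an example where nearly $m^2$ are needed; see \cite{CHLLN} for another separation. Their reduction preserves running time and the exact corruption budget, which Theorem \ref{thm:main} does not. On the other hand, Theorem \ref{thm:main} assumes no resistance to inserted points, does not depend on $\X$, and gives exponentially small failure probabilities.

The median over all subsamples is discussed in \cite{MN}. Minsker \cite{Min22,Min23} analyzed it for the mean through the Hoeffding decomposition, and order-explicit linearization bounds are given in \cite{RS}. For a general bounded kernel, Hoeffding's inequality \cite{Hoe} has an exponent of order $N/m$, which is no better than disjoint blocks. Theorem \ref{thm:sanov} reaches $(N/m)^2$.

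Our proofs use two known ideas. Revealing a random number of coordinates makes the others nearly independent. This is the pinning lemma \cite{Mon,RT}, which also underlies \cite{BV} and the finite de Finetti theorem of \cite{BGK}. Sequential couplings with independent samples appear in \cite{Mar,HRS}. What we add is the game, and an induction over scales that controls dependence and unbounded likelihood ratios at the same time.

The general bound has limitations. For the Euclidean mean it is weaker than \cite{LM19,LM21}. Its term $\omega(CO/N)$ has the right order $\sqrt{O/N}$ for a mean under finite variance, but is too large under light tails. The estimator of Theorem \ref{thm:main} is not computationally efficient, and we do not know whether the factor $\log^5t$ can be removed.

\section{Adaptation and asymptotic efficiency.}\label{sec:adapt}

When error bounds are known, a standard Lepski-type argument removes the dependence on $s$ and $O$. Some prior information is necessary for this, even for a real mean \cite{DLLO}.

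Let $u$ range over a finite grid $u_0,2u_0,4u_0,\ldots$, with $u_0\ge2$. Let $\wh\theta_u$ be the estimator of Theorem \ref{thm:main} for $s=O=u$. Suppose that its hypotheses hold with known radii $r_u$, nondecreasing in $u$. Let $\wh u$ be the least $u$ such that $\rho(\wh\theta_u,\wh\theta_v)\le6r_v$ for all $v\ge u$ in the grid. Given any other estimator $\widetilde\theta$, define
\[
\bar\theta=\begin{cases}\widetilde\theta&\text{if }\rho(\widetilde\theta,\wh\theta_{\wh u})\le10r_{u_0},\\ \wh\theta_{\wh u}&\text{otherwise.}\end{cases}
\]
Fix $u\ge O$ in the grid. With probability at least $1-2e^{-u}$, we have $\rho(\wh\theta_v,\theta)\le3r_v$ for all $v\ge u$. Then $\wh u\le u$, so $\rho(\wh\theta_{\wh u},\theta)\le9r_u$ and $\rho(\bar\theta,\theta)\le19r_u$. On clean data the same argument gives
\[
\Pr(\bar\theta\ne\widetilde\theta)\le2e^{-u_0}+\Pr\big(\rho(\widetilde\theta,\theta)>r_{u_0}\big).
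\]
Suppose that $\widetilde\theta$ is $\sqrt N$-consistent, $u_0\to\infty$ and $\sqrt N\,r_{u_0}\to\infty$. Then $\bar\theta$ has the same limit law as $\widetilde\theta$. In particular, it is asymptotically efficient whenever $\widetilde\theta$ is.

\section{Proofs.}\label{sec:proofs}

\subsection{Auxiliary results on relative entropy.}

For a $\sigma$-field $\G$ and a $\G$-measurable law $\nu$, write
\[
\K(Y\mid\G\dv\nu)=\E\,\KL\big(\mathrm{law}(Y\mid\G)\dv\nu\big).
\]
We use the chain rule, data processing, and the fact that enlarging $\G$ cannot decrease $\K$. Put $Y_{1:l}=(Y_1,\ldots,Y_l)$, and let $I_l(Y\mid\G)$ be the conditional mutual information between $Y_{l+1}$ and $Y_{1:l}$ given $\G$. The length $n$ of a sequence may be $\G$-measurable.

\begin{lemma}[Pinning]\label{lem:pin}
Let $Y_1,\ldots,Y_n$ be exchangeable given $\G$, and put $a_l=\K(Y_{l+1}\mid\G,Y_{1:l}\dv\nu)$. Then $a_l$ is nondecreasing, and $\sum_{i<l}a_i=\K(Y_{1:l}\mid\G\dv\nu^l)$. If $\nu=\mathrm{law}(Y_1\mid\G)$, then $a_l=I_l(Y\mid\G)$.

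Let $k$ be independent and uniform on $\{0,\ldots,L-1\}$, let $\G'=\sigma(\G,k,Y_{1:k})$, and let $Y'_i=Y_{k+i}$. If $L+l_0<n$, then
\[
I_l(Y'\mid\G')\le l\,a_{L+l_0}/L\qquad\text{for all }l\le l_0 .
\]
\end{lemma}

\begin{proof}
The first assertions follow from exchangeability and the chain rule. For the last, we may assume that $a_{L+l_0}<\infty$. Given $k$, the mutual information equals $a_{k+l}-a_k$. Its average over $k$ is $L^{-1}\sum_{i<l}(a_{L+i}-a_i)\le l\,a_{L+l_0}/L$.
\end{proof}

The next lemma shows that adaptive erasures add little dependence when they are hidden among random ones.

\begin{lemma}[Erasure]\label{lem:erase}
Let $V_1,\ldots,V_n$ take values in $\X\cup\{*\}$, and let $A$ be a random set of positions. Assume that the pairs $(V_i,\I\{i\in A\})$ are exchangeable given $\G$, and that $\Pr(1\in A)\le\kappa$. Let $\zeta_i$ be independent $\Ber(1-\gamma)$ variables, independent of $(\G,V,A)$. Put $V_i'=V_i$ if $\zeta_i=1$ and $i\notin A$, and $V_i'=*$ otherwise. If $w\ge1$, $l+w\le n$ and $I_i(V\mid\G)\le\tau i$ for $i<l+w$, then
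\[
I_l(V'\mid\G)\le\tau(l+w)+\Big(1+\frac lw\Big)\kappa\log\frac1\gamma .
\]
\end{lemma}

\begin{proof}
Let $q=\mathrm{law}(V_1\mid\G)$, $W_i=(V_i,\zeta_i\I\{i\notin A\})$ and $\nu=q\otimes\Ber(1-\gamma)$. Put
\[
F(i)=\K(W_{1:i}\mid\G\dv\nu^i),\qquad F_0(i)=\K(V_{1:i}\mid\G\dv q^i)=\sum_{i'<i}I_{i'}(V\mid\G).
\]
Given $(\G,V,A)$, the second coordinates of the $W_i$ are independent. Each has divergence $\log(1/\gamma)$ from $\Ber(1-\gamma)$ if $i\in A$, and $0$ otherwise. Hence $F_0(i)\le F(i)\le F_0(i)+i\kappa\log(1/\gamma)$. By data processing and the monotonicity in Lemma \ref{lem:pin},
\[
I_l(V'\mid\G)\le\K(W_{l+1}\mid\G,W_{1:l}\dv\nu)\le\frac{F(l+w)-F(l)}w .
\]
Finally, $F_0(l+w)-F_0(l)\le w\tau(l+w)$.
\end{proof}

The third lemma supplies the defender's moves. After a few erasures and a random thinning, a sequence that is close to i.i.d.\ in relative entropy becomes part of an exactly i.i.d.\ sequence.

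\begin{lemma}[Repair]\label{lem:repair}
Let $\Delta=\KL(\mathrm{law}(Y_{1:n})\dv P^n)<\infty$ and $0<\gamma\le1/2$. Let $\xi_i$ be independent $\Ber(1-\gamma)$ variables, independent of $Y$. There are a set $A$ determined by $Y$, and a sequence $Y'$ built from $Y$, $\xi$ and independent randomness, with the following properties. Writing $u_i=\xi_i\I\{i\notin A\}$, we have $Y'\sim P^n$, $Y_i'=Y_i$ whenever $u_i=1$, and
\[
\E|A|\le\frac{8\Delta}{\gamma^2},\qquad
\KL\big(\mathrm{law}(Y',u)\dv(P\otimes\Ber(1-\gamma))^n\big)\le\frac{4\Delta}{\gamma^3}.
\]
\end{lemma}

\begin{proof}
Let $q_i$ be the conditional density of $Y_i$ given $Y_{1:i-1}$, with respect to $P$. With $\varphi(x)=x\log x-x+1$, we have $\Delta=\sum_i\E\int\varphi(q_i)\,dP$. Set
\[
A=\{i:(1-\gamma)q_i(Y_i)>1\},\qquad \beta_i=(1-\gamma)q_i\,\I\{(1-\gamma)q_i\le1\}.
\]
If $u_i=1$, put $Y_i'=Y_i$. Otherwise draw $Y_i'$ from the law proportional to $(1-\beta_i)P$, which exists since $\int\beta_i\,dP\le1-\gamma$. Given all variables with index less than $i$, the variable $Y'_i$ then has law $P$, and $u_i$ is $\Ber(\beta_i(Y_i'))$ given $Y_i'$. In particular $Y'\sim P^n$.

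On $[0,2]$ we have $\varphi(x)\ge(x-1)^2/4$, and on $[1,\infty)$ both $\varphi(x)$ and $\varphi(x)/x$ increase. Thus $(1-\gamma)x>1$, which implies $x\ge1+\gamma$, gives
\[
\varphi(x)\ge\gamma^2/4,\qquad x\le8\varphi(x)/\gamma^2 .
\]
The second inequality yields the bound on $\E|A|$. Next,
\[
\KL\big(\Ber(\beta_i)\dv\Ber(1-\gamma)\big)\le\frac{(\beta_i-1+\gamma)^2}{\gamma(1-\gamma)} .
\]
Where $(1-\gamma)q_i\le1$, the right side is at most $(q_i-1)^2/\gamma\le4\varphi(q_i)/\gamma$. Elsewhere it is at most $1/\gamma\le4\varphi(q_i)/\gamma^3$. The chain rule completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:game}.}

Suppose that $h+h'\ge1$. Run optimal defender strategies for $h$ and for $h'$ with the same chance moves, and in each round give each of them the other's erasures as the challenger's move. This is legal because the budgets are equal. The two plays end in the same list, so their payoffs add up to at least $1$. Hence $\val_h(z)+\val_{h'}(z)\ge1$.

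If $\rho(\theta,\theta')>r+r'$, then $h_{\theta,r}+h_{\theta',r'}\ge1$. It follows that
\[
\rho(\theta,\theta')\le\rad_z(\theta)+\rad_z(\theta')\qquad\text{for all }\theta,\theta' .
\]
Now let $\val_{h_{\theta,r}}(z)<1/2$. The payoff is not identically $1$, so some value $\theta'$ of $T$ on the data satisfies $\rho(\theta',\theta)\le r$. Then $h_{\theta',2r}\le h_{\theta,r}$, and so $\rad_z(\wh\theta)\le\rad_z(\theta')\le2r$. Since $\rad_z(\theta)\le r$, the claim follows. \qed

\subsection{Proof of Theorem \ref{thm:main}.}

Let $h=h_{\theta,r}$. Note that $b\le C\log t$ and $b^{J+1}\le b^2\sqrt t$. Thus \eqref{eq:size} implies \eqref{eq:L}, and the list always has at least $3N/4$ entries.

\paragraph{Step 1: reduction to clean data.}
Let $\val_h^+$ be the value of the game in which the defender has budgets $B_j/2$ and the challenger has budgets $2B_j$. If $z$ is an $O$-corruption of $x$, then $\val_h(z)\le\val^+_h(x)$. Indeed, $O\le B_0/2$. In the game on $z$, the defender can therefore follow an optimal strategy for $x$, additionally erase the corrupted entries in round $0$, and treat those erasures as part of the challenger's move.

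By Lemma \ref{lem:game}, it is enough to show that $F=\{x:\val_h^+(x)\ge1/2\}$ has $P^N(F)\le e^{-s}$. Suppose not, and draw the data from $P^N(\cdot\mid F)$. This law has divergence at most $t$ from $P^N$. Let the challenger play optimally in the modified game, erasing a set $S_j$ in round $j$.

We will construct randomized moves $A_j$ for the defender, with
\begin{equation}\label{eq:budget}
\E|A_j|\le8e_j/\gamma_j^2=\gamma_jB_j/2 .
\end{equation}
If some $A_j$ exceeds the budget $B_j/2$, we erase it anyway and let the challenger erase nothing from then on. By Markov's inequality this happens with probability at most $\sum_j\gamma_j<0.02$. Until it happens the play is legal, so
\begin{equation}\label{eq:payoff}
\E[\text{payoff}]\ge0.48 .
\end{equation}
We will show that the expected payoff is at most $0.28$.

\paragraph{Step 2: the induction hypothesis.}
A \emph{fresh order} is a uniformly random ordering of the list, independent of everything generated before it. Given any $\sigma$-field generated earlier, all fresh orders produce the same exchangeable law. By convexity, passing to a fresh order cannot increase the divergence from a power $\nu^n$.

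We realize removal $j$ by taking out the first $k_j$ entries in a fresh order. Let $\G_j$ be generated by $k_0,\ldots,k_j$ and the values in $\X\cup\{*\}$ of the entries removed so far, in that order. Their original indices are not included. The defender can produce this information, since he sees the removed entries and can order them at random.

After removal $j$, let $V=(V_1,\ldots,V_n)$ be the list in a fresh order. The defender will attach to each entry a private pair $(Y_i,c_i)\in\X\times\{0,1\}$, such that $V_i=Y_i$ if $c_i=1$, and $V_i=*$ if $c_i=0$. With $\pi_j=\prod_{i<j}(1-\gamma_i)^2$, we maintain
\begin{align}
\K\big((Y,c)\mid\G_j\dv(P\otimes\Ber(\pi_j))^n\big)&\le\Lambda_j,\label{eq:i1}\\
\K(Y\mid\G_j\dv P^n)&\le e_j,\label{eq:i2}\\
I_l(V\mid\G_j)&\le\tau_jl\qquad(l\le4L_{j+1}).\label{eq:i3}
\end{align}
Here $\Lambda_0=t$, $\tau_0=32t/N^2$, and
\begin{align*}
\Lambda_{j+1}&=\Lambda_j+2\gamma_j^{-4}e_j,\\
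\tau_{j+1}&=\Big(1+\frac5b\Big)\tau_j+\frac{4(b+5)B_j\log(1/\gamma_j)}{NL_{j+1}} .
\end{align*}
By the choice of $b$,
\[
\Lambda_j\le t+2\cdot10^8t+\Lambda/2\le\Lambda .
\]
Since $B_j\le16\gamma_j^{-3}\Lambda b^{-j}$, the last term in the recursion for $\tau_{j+1}$ is at most $Cb^2(j+1)^7t/N^2$ by \eqref{eq:L}. As $J\le b$, this gives
\begin{equation}\label{eq:tau}
\tau_J\le Cb^{10}t/N^2 .
\end{equation}

For $j=0$, take $Y=V$ and $c_i=1$. Then \eqref{eq:i1} and \eqref{eq:i2} follow from the chain rule. Apply Lemma \ref{lem:pin} to the full sample with $\nu=P$. The numbers $a_l$ are nondecreasing with sum at most $t$, so $a_l\le2t/N$ for $l\le N/2$. Since $L_0\ge N/16$, we obtain \eqref{eq:i3}.

\paragraph{Step 3: the induction step.}
Assume \eqref{eq:i1}--\eqref{eq:i3} for some $j<J$. The defender applies Lemma \ref{lem:repair} to the conditional law of $Y$ given $\G_j$, in a private fresh order, with $\gamma=\gamma_j$. He erases the resulting set $A_j$, which satisfies \eqref{eq:budget} by \eqref{eq:i2}. This set does not depend on the coins of the current round. After the challenger has erased $S_j$ and the coins $\xi,\xi'$ have been tossed, the defender forms $(Y',u)$ as in the lemma and puts
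\[
v_i=\xi_i'\,\I\{i\notin S_j\},\qquad c_i'=c_iu_iv_i .
\]
The new list $V'$ has $V_i'=Y_i'$ if $c_i'=1$, and $V_i'=*$ otherwise. Given $\G_j$, the sequence $Y'$ has law exactly $P^n$.

We bound the divergence of $(Y',u,c,v)$, given $\G_j$, from
\[
\big(P\otimes\Ber(1-\gamma_j)\otimes\Ber(\pi_j)\otimes\Ber(1-\gamma_j)\big)^n
\]
by the chain rule. There are three contributions.
\begin{itemize}
\item The pair $(Y',u)$ contributes at most $4e_j/\gamma_j^3$, by Lemma \ref{lem:repair}.
\item Given $(\G_j,Y)$, the pair $(Y',u)$ is independent of $c$. Conditioning additionally on $Y$ therefore bounds the contribution of $c$ by $\K(c\mid\G_j,Y\dv\Ber(\pi_j)^n)\le\Lambda_j$.
\item The coins $\xi'$ are independent of $(\G_j,Y',u,c,S_j)$. Conditioning additionally on $S_j$ bounds the contribution of $v$ by $\E|S_j|\log(1/\gamma_j)\le2B_j\log(1/\gamma_j)$.
\end{itemize}
Since $\gamma_j\le1/100$, we have $4\gamma_j+32\gamma_j\log(1/\gamma_j)\le2$, and the total is at most $\Lambda_{j+1}$. By data processing,
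\begin{equation}\label{eq:mid}
\K\big((Y',c')\mid\G_j\dv(P\otimes\Ber(\pi_{j+1}))^n\big)\le\Lambda_{j+1}.
\end{equation}

Now pass to the fresh order used for removal $j+1$, and write $k=k_{j+1}$. Both \eqref{eq:mid} and the law of $Y'$ are preserved. We verify the three hypotheses for the entries with index greater than $k$.

The $\sigma$-field $\G_{j+1}$ is contained in $\sigma(\G_j,k,Y'_{1:k},c'_{1:k})$. So \eqref{eq:i1} follows from \eqref{eq:mid} and the chain rule.

For \eqref{eq:i2}, use that $Y'$ is i.i.d.\ given $\G_j$. The divergence of $Y'_{k+1:n}$ given $\G_{j+1}$ is then at most the mutual information between $Y'_{k+1:n}$ and $c'_{1:k}$ given $(\G_j,k,Y'_{1:k})$. This in turn is at most
\[
\K\big(c'_{1:k}\mid\G_j,k,Y'\dv\Ber(\pi_{j+1})^k\big).
\]
Condition on a value of $\G_j$. Because the pairs $(Y_i',c_i')$ are exchangeable, the divergence of $c_i'$ from $\Ber(\pi_{j+1})$ given $(Y',c'_{1:i-1})$ is nondecreasing in $i$. The first $k$ of these terms thus make up at most a fraction $k/n\le b^{-j-1}$ of their sum. By \eqref{eq:mid}, the last display is at most $\Lambda b^{-j-1}=e_{j+1}$.

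For \eqref{eq:i3}, apply Lemma \ref{lem:erase} with $A=A_j\cup S_j$, $\zeta_i=\xi_i\xi_i'$, $\kappa=4B_j/N$, and
\[
l=L_{j+1}+4L_{j+2},\qquad w=L_{j+2}.
\]
The coins $\zeta_i$ vanish with probability at least $\gamma_j$. Also $l+w=(1+5/b)L_{j+1}\le4L_{j+1}$ and $1+l/w=b+5$. The lemma gives $I_l(V'\mid\G_j)\le\tau_{j+1}L_{j+1}$. Lemma \ref{lem:pin}, with $\nu=\mathrm{law}(V'_1\mid\G_j)$, $L=L_{j+1}$ and $l_0=4L_{j+2}$, now yields \eqref{eq:i3} for $j+1$.

\paragraph{Step 4: the final list.}
Consider the list after removal $J$, in a fresh order. Let $\mu$ be the law of $(Y_1,c_1)$ given $\G_J$. Let $\mu_1$ be its first marginal, and let $\beta(y)\in[0,1]$ be the conditional probability that $c_1=1$ given $Y_1=y$. Define $\mu'$ by keeping $\beta$ and replacing $\mu_1$ by $P$. By \eqref{eq:i1}, \eqref{eq:i2}, exchangeability and $b^J\ge\sqrt t$,
\begin{equation}\label{eq:single}
\E\,\KL\big(\mu\dv P\otimes\Ber(\pi_J)\big)\le\frac{2\Lambda}N,\qquad
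\E\,\KL(\mu\dv\mu')=\E\,\KL(\mu_1\dv P)\le\frac{2\Lambda}{N\sqrt t}.
\end{equation}
The squared Hellinger distance $\int(\sqrt{d\mu}-\sqrt{d\nu})^2$ is at most $\KL(\mu\dv\nu)$. The triangle inequality therefore gives
\[
\E\int\big(\sqrt\beta-\sqrt{\pi_J}\big)^2dP\le8\Lambda/N .
\]
Hence, on an event $H\in\G_J$ of probability at least $0.99$, we have $\int(\beta-\pi_J)^2dP\le3200\Lambda/N$. Since $\pi_J\ge0.96$ and $N\ge Ct$, on $H$ we have $\bar\beta:=\int\beta\,dP\ge1/2$, and
\[
Q:=\frac\beta{\bar\beta}\,P\ \in\ \cN(P,12800\Lambda/N).
\]
Thus \eqref{eq:stable} applies to $Q$.

Let $M=200m$. By \eqref{eq:size} and \eqref{eq:L}, $M\le4L_{J+1}$. Let $q=\mathrm{law}(V_1\mid\G_J)$, and let $q'=\beta P+(1-\bar\beta)\delta_*$ be the corresponding image of $\mu'$. By \eqref{eq:i3} and Lemma \ref{lem:pin},
\[
\K(V_{1:M}\mid\G_J\dv q^M)\le\tau_JM^2/2 .
\]
Pinsker's inequality, \eqref{eq:tau} and \eqref{eq:single} show that the expected total variation distance between $\mathrm{law}(V_{1:M}\mid\G_J)$ and $(q')^M$ is at most
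\[
C\,\frac{b^5m\sqrt t}{N}+C\Big(\frac{m\sqrt t}N\Big)^{1/2}\le0.01,
\]
provided that the constant in \eqref{eq:size} is large enough.

Let $\ell(V_{1:M})$ be the value of $h$ on the first $m$ unerased entries among $V_{1:M}$, or $1$ if there are fewer than $m$. When these entries exist, they form a uniformly random tuple of unerased entries of the final list. Hence $\E[\text{payoff}]\le\E\,\ell(V_{1:M})$.

On $H$, under $(q')^M$, the number of unerased entries is binomial with success probability at least $1/2$. By Chebyshev's inequality it is less than $m$ with probability at most $0.01$. Otherwise the first $m$ unerased entries have law $Q^m$, and $\int h\,dQ^m\le1/4$. Altogether,
\[
\E[\text{payoff}]\le0.25+0.01+0.01+0.01=0.28,
\]
which contradicts \eqref{eq:payoff}. \qed

\subsection{Proofs of Corollaries \ref{cor:minimax} and \ref{cor:hadamard}.}

If the constant in $N\ge Ct$ is large enough, the integer $m$ in \eqref{eq:law} is positive. Take a base estimator that has error at most $r'$ with probability $3/4$ on $\cP^+$. It satisfies \eqref{eq:stable} with $\theta=\theta(P)$ and $r=r'+\omega(Ct/N)$. Letting $r'$ decrease to $R_m(\cP^+)$ proves \eqref{eq:law}.

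For the lower bound, the first term is immediate. If $Q\in\cN(P,s/(4N))$, then $\KL(Q^N\dv P^N)\le s/4$. By the Bretagnolle--Huber inequality, the two error probabilities of any test between $P^N$ and $Q^N$ add up to at least $\frac12e^{-s/4}>2e^{-s}$. So no estimator has error less than $\rho(\theta(P),\theta(Q))/2$ with probability $1-e^{-s}$ under both laws.

For Corollary \ref{cor:hadamard} we use two results of Sturm \cite{Stu}, valid for any law $Q$ with barycenter $\theta_Q$ and finite second moment. First,
\[
\int\big(\rho^2(x,y)-\rho^2(x,\theta_Q)\big)\,dQ(x)\ge\rho^2(y,\theta_Q)\qquad\text{for all }y .
\]
Second, the inductive mean $T$, which moves a fraction $1/i$ of the way along the geodesic towards the $i$th observation, satisfies $\E\rho^2(T,\theta_Q)\le m^{-1}\int\rho^2(x,\theta_Q)\,dQ$.

Let $Q\in\cN(P,\eps)$ and $g=\rho^2(\cdot,\theta_Q)-\rho^2(\cdot,\theta)$. The first result, applied to $P$ and to $Q$, gives
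\[
2\rho^2(\theta,\theta_Q)\le\int g\,d(P-Q)\le2\sqrt\eps\,\sigma_*\,\rho(\theta,\theta_Q).
\]
The second gives $\E\rho^2(T,\theta_Q)\le2\sigma^2/m$. Hence \eqref{eq:stable} holds with $r=\sigma\sqrt{8/m}+\sigma_*\sqrt{Ct/N}$, and it remains to take $m$ as in \eqref{eq:law}. The inequality $\sigma_*\le\sigma$ follows from
\[
\big|\rho^2(x,y)-\rho^2(x,\theta)-\rho^2(y,\theta)\big|\le2\rho(x,\theta)\rho(y,\theta),
\]
which is a form of the triangle inequality. \qed

\subsection{Proof of Theorem \ref{thm:lower}.}

The bound on $\omega$ follows from the Cauchy--Schwarz inequality. Laws in $\cP_d^+$ have covariance at most $2I_d$. The average $U$ of $\langle X_i,X_j\rangle$ over $i\ne j\le m$ therefore has mean $\theta^2$ and variance at most $8\theta^2/m+16d/m^2$. If $|U-\theta^2|\le x\theta+y^2$ with $x,y\ge0$, then $|\sqrt{\max(U,0)}-\theta|\le x+y$. Chebyshev's inequality now gives the bound on $R_m$.

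The lower bound is a birthday argument. Let $u=\max(s,O)$ and $p=\sqrt{du}/(4N)\le1/4$. For $v\in\{\pm1\}^d$, let $P_v$ give mass $1-p$ to the origin and mass $p/d$ to each point $\sqrt{d/p}\,v_i\mathbf e_i$, where $\mathbf e_i$ are the coordinate vectors. Let $P_0$ be the average of the $P_v$. All these laws have second moment matrix $I_d$, while $\theta(P_v)=\sqrt p$ and $\theta(P_0)=0$.

Draw $v$ uniformly, and then $Z\sim P_v^N$. Let $W$ count the nonzero observations whose coordinate axis has occurred earlier. Giving these observations fresh random signs produces a sample $X\sim P_0^N$. On $\{W\le O\}$, the vector $Z$ is both a clean sample from $P_v$ and an $O$-corruption of $X$. So $R_N(\cP_d;s,O)<\sqrt p/2$ would imply $\Pr(W\le O)\le2e^{-s}$.

If $u=O$, then $\E W\le(Np)^2/(2d)=O/32$, and $\Pr(W\le O)\ge31/32$. If $u=s$, then with probability at least $1/2$ there are at most $2Np\le d/2$ nonzero observations. In that case their axes are distinct with probability at least $e^{-(2Np)^2/d}=e^{-s/4}$. In both cases $\Pr(W\le O)>2e^{-s}$. Hence
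\[
R_N(\cP_d;s,O)\ge\frac{\sqrt p}2=\frac{(du)^{1/4}}{4\sqrt N},
\]
and $u\ge t/2$ completes the proof. \qed

\subsection{Proofs of Theorem \ref{thm:sanov} and Corollary \ref{cor:fast}.}

We may assume that $h$ is symmetric. Put $\Delta=-\log\Pr(U_N\ge a)$, and suppose that $\Delta<\eta^3N^2/(64m^2)$. We must show that $\Delta\ge(1-\eta)N\mathcal I(a-\eta)$.

Condition on $\{U_N\ge a\}$. The sample is then exchangeable, with divergence $\Delta$ from $P^N$. Apply Lemma \ref{lem:pin} with $\nu=P$ and $L=\lfloor N/4\rfloor\ge N/8$. Let $\G'=\sigma(k,X_{1:k})$ and $Q=\mathrm{law}(X_{k+1}\mid\G')$. The numbers $a_l$ are nondecreasing with sum $\Delta$. Therefore
\begin{equation}\label{eq:s1}
\E\,\KL(Q\dv P)\le\frac\Delta N,\qquad
\K(X_{k+1:k+m}\mid\G'\dv Q^m)\le\frac{m^2}2\cdot\frac{2\Delta}{NL}\le\frac{\eta^3}8 .
\end{equation}

Let $U'$ be the U-statistic computed from $X_{k+1},\ldots,X_N$. We claim that
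\begin{equation}\label{eq:s2}
\E(U'-U_N)^2\le2m/N .
\end{equation}
Condition on the unordered sample. The last $N-k$ observations form a uniformly random subset of it. The statistic $U'$ is the conditional expectation, given this subset, of the average of $h$ over $g=\lfloor N/(2m)\rfloor$ disjoint random $m$-subsets of it. Any two of these are a uniformly random disjoint pair of $m$-subsets of the whole sample. The nontrivial eigenvalues of the random walk on the Kneser graph have modulus at most $m/(N-m)$ \cite{Lov}, and this bounds the correlation of the two values of $h$. The average thus has mean $U_N$ and variance at most $\frac14\big(\frac1g+\frac m{N-m}\big)\le2m/N$. This proves \eqref{eq:s2}.

By Markov's inequality, \eqref{eq:s1} and \eqref{eq:s2}, the following three statements fail with probabilities at most $1-\eta$, $\eta/4$ and $\eta/4$, respectively:
\[
\KL(Q\dv P)\le\frac\Delta{(1-\eta)N},\qquad
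\KL\big(\mathrm{law}(X_{k+1:k+m}\mid\G')\dv Q^m\big)\le\frac{\eta^2}2,\qquad
\E[U_N-U'\mid\G']\le\frac\eta2 .
\]
So all three hold with positive probability. By exchangeability, $\E[h(X_{k+1:k+m})\mid\G']=\E[U'\mid\G']$. When the three statements hold, Pinsker's inequality gives
\[
\int h\,dQ^m\ge\E[U'\mid\G']-\eta/2\ge a-\eta .
\]
Hence $\mathcal I(a-\eta)\le\Delta/((1-\eta)N)$, which proves the theorem.

For the corollary, take $h=h_{\theta,r}$ and $a=2/5$. Then $\mathcal I(a-\eta)\ge\eps$, so $U_N<2/5$ with probability at least $1-e^{-s}$. On this event, Hoeffding's inequality shows that more than half of the $\lceil50s\rceil$ results lie within $r$ of $\theta$, except with conditional probability $e^{-s}$. A ball of radius $2r$ around any of these results then contains more than half of all the results. The ball that defines the median therefore has radius at most $2r$ and contains a point within $r$ of $\theta$. So the median is within $3r$ of $\theta$. On the real line, the usual median lies in $[\theta-r,\theta+r]$. \qed

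\begin{thebibliography}{99}\small

\bibitem{BLOR} D. Bartl, G. Lugosi, R. I. Oliveira and Z. F. Rico. Robust, sub-Gaussian mean estimators in metric spaces. Preprint, 2025.

\bibitem{BGK} M. Berta, L. Gavalakis and I. Kontoyiannis. A third information-theoretic approach to finite de Finetti theorems. \emph{ISIT}, 2024.

\bibitem{BV} G. Blanc and G. Valiant. Adaptive and oblivious statistical adversaries are equivalent. arXiv:2410.13548.

\bibitem{CHLLN} C. Canonne, S. Hopkins, J. Li, A. Liu and S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. \emph{FOCS}, 2023.

\bibitem{CHKRT} Y. Cherapanamjeri, S. Hopkins, T. Kathuria, P. Raghavendra and N. Tripuraneni. Algorithms for heavy-tailed statistics: regression, covariance estimation, and beyond. \emph{STOC}, 2020.

\bibitem{CL} Y. Cherapanamjeri and D. Lee. Heavy-tailed contamination is easier than adversarial contamination. arXiv:2411.15306.

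\bibitem{DLLO} L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44, 2016.

\bibitem{DGPP} I. Diakonikolas, T. Gouleakis, J. Peebles and E. Price. Sample-optimal identity testing with high probability. \emph{ICALP}, 2018.

\bibitem{DL} D. Donoho and R. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 1991.

\bibitem{HRS} N. Haghtalab, T. Roughgarden and A. Shetty. Smoothed analysis with adaptive adversaries. \emph{FOCS}, 2021.

\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem{HS} D. Hsu and S. Sabato. Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.} 17, 2016.

\bibitem{Lov} L. Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} 25, 1979.

\bibitem{LM19} G. Lugosi and S. Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.} 47, 2019.

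\bibitem{LM21} G. Lugosi and S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.} 49, 2021.

\bibitem{MVS} T. Ma, K. Verchand and R. Samworth. High-probability minimax lower bounds. Preprint, 2024.

\bibitem{Mar} K. Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.} 6, 1996.

\bibitem{Min15} S. Minsker. Geometric median and robust estimation in Banach spaces. \emph{Bernoulli} 21, 2015.

\bibitem{Min22} S. Minsker. U-statistics of growing order and sub-Gaussian mean estimators with sharp constants. arXiv:2202.11842.

\bibitem{Min23} S. Minsker. Efficient median of means estimator. arXiv:2305.18681.

\bibitem{MN} S. Minsker and M. Ndaoud. Robust and efficient mean estimation: an approach based on the properties of self-normalized sums. arXiv:2006.01986.

\bibitem{Mon} A. Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.

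\bibitem{NY} A. Nemirovski and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.

\bibitem{RS} D. Ritzwoller and V. Syrgkanis. Order-explicit linearization of high-dimensional U-statistics. arXiv:2405.07860.

\bibitem{SCV} J. Steinhardt, M. Charikar and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. \emph{ITCS}, 2018.

\bibitem{Stu} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338, 2003.

\bibitem{YP} H. Yun and B. U. Park. Exponential concentration for geometric-median-of-means in non-positive curvature spaces. \emph{Bernoulli} 29, 2023.

\bibitem{ZJS} B. Zhu, J. Jiao and J. Steinhardt. Generalized resilience and robust statistics. arXiv:1909.08755.

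\end{thebibliography}
\end{document}
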